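\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\F_q}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\supp}{supp}

\title[Coinciding codes]{Coinciding codes and blocking sets below the probabilistic bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
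We say that $t$ linear codes of the same length are coinciding if any $t$ nonzero codewords, one from each code, take a common nonzero value in some coordinate. For $t=q=2$ these are the intersecting pairs of Cohen and Lempel. In general they correspond to sets meeting every product of $t$ affine hyperplanes. In dimension $k$, the probabilistic method builds such sets from about $tk$ subspaces, and over an algebraically closed field this number is optimal. We show that over large finite fields about $(t+1)k/2$ subspaces suffice. For $t=2$ we determine the least number of subspaces exactly. We also determine the least number of multilinear forms of bounded rank with no common nontrivial zero. Finally, we give applications to affine and strong blocking sets.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Two linear codes of the same length form an intersecting pair if every nonzero word of the first shares a nonzero coordinate with every nonzero word of the second. This notion is due to Cohen and Lempel \cite{CL} and extends the intersecting codes of \cite{KS,Mik}. Borello, Schmid and Scotti \cite{BSS} studied intersecting codes over arbitrary finite fields geometrically, and related them to minimal codes and to sets of lines with the avoidance property. Over $\F_2$, two words that share a nonzero coordinate also have the same entry there. Over larger fields this is a much stronger requirement, and it is the one behind minimal codes, strong blocking sets and affine blocking sets.

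For these objects the known bounds are a factor $t$ apart, where $t$ is the number of codewords involved. For $q$ and $k$ large, a set meeting every affine subspace of codimension $t$ in $\Fq^k$ needs about $kq^t$ points, and about $tkq^t$ points suffice \cite{BDGP}. The upper bound comes from a union of about $tk$ subspaces of dimension $t$, chosen at random or algebraically \cite{FS14,FS16,FSS}; see \cite{GRSZ} for constructions from curves. A dimension count shows that fewer subspaces cannot work over an algebraically closed field. Over finite fields some configurations go below this count \cite{DGMP,BCMP}, but to the best of our knowledge only by an additive constant when $t$ is fixed.

In this article we consider the version of the problem in which, as in \cite{CL}, the $t$ codewords come from $t$ different codes. We call the resulting tuples of codes \emph{coinciding}. The probabilistic method and the dimension count again both give about $tk$ subspaces. Our main result, Theorem~\ref{thm:asymptotic}, breaks this barrier by a constant factor: for fixed $q$ and arbitrarily large $k$,
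$$\left(\frac{t+1}{2}\cdot\frac{A(q)}{A(q)-t+1}+o(1)\right)k$$
subspaces suffice, provided that the Ihara constant $A(q)$ exceeds $\max\{2,t-1\}$. The coefficient is below $t$ whenever $A(q)>2t$, hence over every sufficiently large finite field. For $t=2$ and dimensions $k_1\geq k_2$ we obtain the exact answer $k_1+\lfloor (k_2-1)/2\rfloor$ as soon as $q$ is at least this number. This is a case of Theorem~\ref{thm:rank}, a sharp result on multilinear forms of bounded rank, whose rank one case is the bound $2k-1$ of \cite{BSS}.

Our systems of equations have many solutions over the algebraic closure. We ensure that none is rational by making the system triangular at a single place of degree $k$. The use of such a place goes back to the multiplication algorithms of \cite{CC}, and the choice of divisors follows Randriambololona \cite{Ran}. The interpolation step in Theorem~\ref{thm:rank} is the mechanism behind communication-efficient and homomorphic secret sharing \cite{HLKB,FIKW}.

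These results fall short of the problem that motivated them. They do not improve the known bounds for a \emph{single} intersecting or minimal code, and Remark~\ref{rmk:single} explains the obstacle. They are sharp for the number of lines, but not for the number of points.

\medskip

\noindent\textbf{Outline:} Section~\ref{sec:def} introduces coinciding codes and Section~\ref{sec:geo} describes their geometry. Section~\ref{sec:size} contains lower bounds, the dimension bound and the probabilistic bound. In Section~\ref{sec:constr} we give the construction from curves, and in Section~\ref{sec:rank} we treat forms of bounded rank. Section~\ref{sec:appl} applies these results to blocking sets.

\section{Coinciding codes: definitions and first properties}\label{sec:def}

In what follows $q$ is a prime power and $t\geq 2$ is an integer. An $[n,k]_q$ code is a $k$-dimensional subspace of $\Fq^n$, with $k\geq 1$. We write $\supp(c)$ for the set of nonzero coordinates of a vector $c$.

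\begin{definition}
The codes $\C_1,\dots,\C_t\subseteq\Fq^n$ are \emph{coinciding} if, for all nonzero $c_1\in\C_1,\dots,c_t\in\C_t$, there is a coordinate $i$ such that
$$c_{1,i}=c_{2,i}=\dots=c_{t,i}\neq 0.$$
We denote by $c_t(k,q)$ the least length of $t$ coinciding codes of dimension $k$ over $\Fq$.
\end{definition}

A coinciding pair is an intersecting pair, and for $q=2$ the converse holds. There are two simple ways to obtain coinciding pairs over any field.

\begin{example}\label{exa:repeat}
Take an intersecting pair of length $n$. Repeat each coordinate $q-1$ times, multiplying the entries of the second code by the $q-1$ elements of $\Fq^*$. The result is a coinciding pair of length $(q-1)n$. If both codes have dimension $k$, then $n\geq 2k-1$, since each code has a nonzero word vanishing on any $k-1$ prescribed coordinates. So this method never gives a length below $(q-1)(2k-1)$.
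\end{example}

Recall that a code is \emph{minimal} if, for nonzero codewords $c$ and $c'$, the inclusion $\supp(c')\subseteq\supp(c)$ forces $c'$ to be a multiple of $c$.

\begin{lemma}
Two nonzero subcodes of a minimal code with trivial intersection are coinciding.
\end{lemma}

\begin{proof}
Let $c_1,c_2$ be nonzero words of the two subcodes. Then $c_1$ and $c_1-c_2$ are linearly independent. Hence there is a coordinate in $\supp(c_1)\setminus\supp(c_1-c_2)$.
\end{proof}

\section{The geometry of coinciding codes}\label{sec:geo}

Let $V_j=\Fq^{k_j}$ and $V=V_1\oplus\dots\oplus V_t$. We write a vector of $V$ as $v=(v^{(1)},\dots,v^{(t)})$, and we use $x_j$ for a linear form on $V_j$. Vectors $v_1,\dots,v_n\in V$ define the codes
$$\C_j=\big\{\big(x_j(v_1^{(j)}),\dots,x_j(v_n^{(j)})\big)\mid x_j\in V_j^*\big\}.$$
Every tuple of codes of length $n$ and dimensions $k_1,\dots,k_t$ arises in this way, by stacking generator matrices.

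\begin{definition}
A set $\cS\subseteq V$ is a \emph{product blocking set} if it meets $A_1\times\dots\times A_t$ whenever each $A_j$ is an affine hyperplane of $V_j$ not containing the origin. When $k_1=\dots=k_t=k$, we denote by $b_t(k,q)$ the least size of such a set.
\end{definition}

\begin{proposition}\label{pro:geo}
The codes defined by $v_1,\dots,v_n$ are coinciding and of dimensions $k_1,\dots,k_t$ if and only if $\{\lambda v_i\mid \lambda\in\Fq^*,\ 1\leq i\leq n\}$ is a product blocking set. In particular,
$$b_t(k,q)\leq (q-1)\,c_t(k,q).$$
\end{proposition}

\begin{proof}
The hyperplanes $A_j$ are those of equation $x_j=1$ with $x_j\neq 0$. The vector $\lambda v_i$ lies in their product exactly when the $i$-th coordinates of the $t$ corresponding codewords all equal $\lambda^{-1}$. If this happens for every choice of nonzero forms, then no nonzero form gives the zero codeword, so $\dim\C_j=k_j$.
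\end{proof}

A set of lines has the \emph{avoidance property} if no subspace of codimension $2$ meets all of them \cite{FS14}. The following is its analogue for tuples of codes.

\begin{definition}
A subspace of $V$ is \emph{split} if it has the form $\ker x_1\oplus\dots\oplus\ker x_t$ with all $x_j\neq 0$. A family $\B$ of $t$-dimensional subspaces of $V$ has the \emph{split avoidance property} if every split subspace meets some member of $\B$ trivially. When $k_1=\dots=k_t=k$, we denote by $N_t(k,q)$ the least size of such a family.
\end{definition}

Given vectors $w_1,\dots,w_t\in V$, consider the multilinear form
\begin{equation}\label{eq:det}
\Delta(x_1,\dots,x_t)=\det\big(x_j(w_l^{(j)})\big)_{1\leq l,j\leq t}.
\end{equation}
It is nonzero at $(x_1,\dots,x_t)$ if and only if the $w_l$ are independent and their span meets $\ker x_1\oplus\dots\oplus\ker x_t$ trivially.

\begin{definition}
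A family of multilinear forms on $V_1^*\times\dots\times V_t^*$ is \emph{nonsingular} if it has no common zero $(x_1,\dots,x_t)$ with all $x_j\neq0$.
\end{definition}

Thus a family with the split avoidance property is the same thing as a nonsingular family of forms of type \eqref{eq:det}. If the $w_l$ are dependent, the form vanishes identically and may be discarded.

\begin{proposition}\label{pro:points}
Let $\B$ have the split avoidance property. Then the projective points lying in the members of $\B$ define coinciding codes of dimensions $k_1,\dots,k_t$. Hence
$$c_t(k,q)\leq \frac{q^t-1}{q-1}\,N_t(k,q).$$
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_t$ be nonzero. For some $B\in\B$, the map $B\to\Fq^t$ given by $v\mapsto (x_j(v^{(j)}))_j$ is injective, hence bijective. So some vector of $B$ is sent to $(1,\dots,1)$, and Proposition~\ref{pro:geo} applies.
\end{proof}

For few lines the converse is also true.

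\begin{proposition}\label{pro:converse}
Let $t=2$ and let $\B$ be a family of at most $q-2$ projective lines. If their points define coinciding codes of dimensions $k_1,k_2$, then $\B$ has the split avoidance property.
\end{proposition}

\begin{proof}
Otherwise there are nonzero $x_1,x_2$ whose restrictions to each line are linearly dependent. On each line, either one of the two forms vanishes identically, or $x_1=\rho x_2$ for a unique $\rho\in\Fq^*$. Choose $\lambda\in\Fq^*$ different from all these values $\rho$. Then $x_1$ and $\lambda x_2$ have no common nonzero value at any point of the lines.
\end{proof}

\section{On the size of small product blocking sets}\label{sec:size}

\subsection{Lower bounds}

We use the theorem of Jamison \cite{Jam} and of Brouwer and Schrijver \cite{BS}: a subset of $\Fq^k$ meeting every affine hyperplane has at least $k(q-1)+1$ points.

\begin{proposition}\label{pro:jamison}
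We have $b_t(k,q)\geq (q-1)^tk$ and $c_t(k,q)\geq (q-1)^{t-1}k$.
\end{proposition}

\begin{proof}
Let $\cS$ be a product blocking set and fix nonzero $x_1,\dots,x_{t-1}$. For $\lambda\in(\Fq^*)^{t-1}$, let $\cS_\lambda$ be the set of $v\in\cS$ with $x_j(v^{(j)})=\lambda_j$ for all $j<t$. The projection of $\cS_\lambda$ to $V_t$, together with the origin, meets every affine hyperplane. Hence $|\cS_\lambda|\geq k(q-1)$. The sets $\cS_\lambda$ are disjoint, which gives the first bound. The second follows from Proposition~\ref{pro:geo}.
\end{proof}

The next bound is proved by the greedy argument of \cite{FS14,FS16}.

\begin{proposition}\label{pro:greedy}
We have $N_t(k,q)\geq 1+\sum_{j=1}^t\lfloor (k-1)/j\rfloor$.
\end{proposition}

\begin{proof}
Partition a smaller family into parts $\B_1,\dots,\B_t$ with $|\B_j|\leq (k-1)/(t-j+1)$. We choose $x_1,\dots,x_t$ in this order. At step $j$, consider the members of $\B_j$ for which the first $j-1$ columns of the matrix in \eqref{eq:det} are independent. For each of them, require the $j$-th column to lie in the span of the previous ones. This imposes $t-j+1$ linear conditions per member, hence at most $k-1$ in total, so we can take $x_j\neq0$. In the end all the determinants vanish.
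\end{proof}

\subsection{The dimension bound and the probabilistic bound}

The two standard approaches to the problem both lead to about $tk$ subspaces.

\begin{proposition}\label{pro:dimension}
A family of multilinear forms which is nonsingular over $\overline{\F}_q$ has at least $1+\sum_{j=1}^t(k_j-1)$ members.
\end{proposition}

\begin{proof}
The forms are linear equations on the Segre variety, which is projective of dimension $\sum_j(k_j-1)$. Any system of at most that many linear equations has a solution on it.
\end{proof}

In particular, a construction that remains valid over every extension of the base field needs at least $t(k-1)+1$ subspaces. The following is the argument of \cite{BDGP} in our setting.

\begin{proposition}\label{pro:prob}
For $q\geq 3$ we have $N_t(k,q)\leq\lceil tk/\log_q(q-1)\rceil$.
\end{proposition}

\begin{proof}
Choose $N$ forms of type \eqref{eq:det}, with all the vectors uniform and independent. For fixed nonzero $x_1,\dots,x_t$, each matrix is uniformly distributed. It is singular with probability at most $q^{-1}+\dots+q^{-t}<1/(q-1)$. There are fewer than $q^{tk}$ tuples, so a nonsingular family exists once $(q-1)^N\geq q^{tk}$.
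\end{proof}

\begin{remark}
A more careful union bound does not help much. A random square matrix is singular with probability at least $1/q$, and there are at least $q^{t(k-1)}$ tuples up to scalars. So the expected number of common zeros is at least $1$ whenever $N\leq t(k-1)$.
\end{remark}

\section{Small constructions for large dimensions}\label{sec:constr}

In this section we go below both bounds of the previous subsection. The idea is already visible on the projective line.

\begin{example}\label{exa:line}
Let $t=2$, $k=2m$ and $q\geq 3m-1$, and let a bar denote conjugation on $\F_{q^2}[T]$. Take a monic irreducible $P\in\F_{q^2}[T]$ of degree $m$ with $P\neq\overline P$. For nonzero $x,y\in\F_{q^2}[T]$ of degree less than $m$, the polynomial
$$x\,\overline{P}\,\overline{y}-\overline{x}\,P\,y$$
is nonzero, because $P$ divides the second term but not the first. Its degree is at most $3m-2$. Hence, among any $3m-1$ elements $\alpha\in\Fq$, there is one for which $x(\alpha)$ and $P(\alpha)y(\alpha)$ are linearly independent over $\Fq$. This gives $N_2(k,q)\leq 3k/2-1$, whereas the bound of Proposition~\ref{pro:dimension} is $2k-1$.
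\end{example}

\subsection{The construction from curves}

We refer to \cite{Sti} for algebraic function fields. We write $\cL(D)$ for the Riemann--Roch space of a divisor $D$ and $\ell(D)$ for its dimension. The next lemma is used in the same way in \cite{Ran}; we include its short proof.

\begin{lemma}\label{lem:greedy}
Let $E$ be a divisor of a function field of genus $g$, with $\ell(E)=0$ and $\deg E\leq g-2$. Then $\ell(E+Q)>0$ for at most $g$ places $Q$ of degree one.
\end{lemma}

\begin{proof}
Let $W$ be a canonical divisor. By the Riemann--Roch theorem, $\ell(W-E)=g-1-\deg E\geq1$, and $\ell(E+Q)>0$ if and only if $\cL(W-E-Q)=\cL(W-E)$. If this holds for distinct places $Q_1,\dots,Q_s$, then $\cL(W-E)=\cL(W-E-Q_1-\dots-Q_s)$. A divisor $D$ with $\ell(D)\geq1$ satisfies $\ell(D)\leq\deg D+1$. Therefore $g-1-\deg E\leq 2g-1-\deg E-s$, that is, $s\leq g$.
\end{proof}

\begin{theorem}\label{thm:curve}
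Let $F/\Fq$ be a function field of genus $g$, let $k=tm$ with $m\geq 1$, and put
$$N=\frac{(t+1)k}{2}+(t-1)(g-1).$$
Suppose that $F$ has a place of degree $k$ and at least $\max\{N,2g+1\}$ rational places. Then $N_t(k,q)\leq N$.
\end{theorem}

\begin{proof}
Let $F'=F\F_{q^t}$, and let $\sigma$ be the generator of $\mathrm{Gal}(F'/F)$ acting on constants by $c\mapsto c^q$. We use the following facts on constant field extensions \cite[Theorem~3.6.3 and Lemma~5.1.9]{Sti}.
\begin{itemize}
\item The function field $F'/\F_{q^t}$ has genus $g$.
\item Above each rational place of $F$ lies exactly one place of $F'$. It is unramified of degree one, and $\sigma$ acts on its residue field $\F_{q^t}$ as the $q$-th power. We call these places of $F'$ \emph{points}.
\item The given place of degree $k$ splits into $t$ places $P_1,\dots,P_t$ of degree $m$, which $\sigma$ permutes cyclically. We number them so that $P_l=\sigma^lP_t$. None of them is a point, because $k\geq2$.
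\end{itemize}
From now on all divisors are divisors of $F'$. Let $G$ be a sum of $N$ distinct points.

\smallskip
\emph{Step 1: the divisors.} We construct divisors $D_1,\dots,D_t$, supported on points, with $\deg D_j=jm+g-1$ and
\begin{equation}\label{eq:cond1}
\cL(D_j-P_1-\dots-P_j)=0\qquad(1\leq j\leq t),
\end{equation}
\begin{equation}\label{eq:cond2}
\cL(D_1+\dots+D_t-G)=0.
\end{equation}
For $j<t$, start from a negative multiple of a point, so that the divisor in \eqref{eq:cond1} has negative degree. Then add points one at a time. There are more than $g$ points, so by Lemma~\ref{lem:greedy} we can preserve \eqref{eq:cond1} until that divisor has degree $g-1$.

For $j=t$, note that
$$\deg(D_1+\dots+D_{t-1})-N=\frac{t(t-1)m}{2}-\frac{t(t+1)m}{2}=-tm.$$
Thus the divisors in \eqref{eq:cond1} and \eqref{eq:cond2} have the same degree $\deg D_t-tm$. We proceed as before, preserving both conditions at once. Each step excludes at most $2g$ points, and there are at least $2g+1$.

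\smallskip
\emph{Step 2: the forms.} The divisor $D_j-P_1-\dots-P_{j-1}$ has degree $m+g-1$. Its Riemann--Roch space therefore has dimension at least $m$ over $\F_{q^t}$. Choose an $\Fq$-subspace
$$X_j\subseteq\cL(D_j-P_1-\dots-P_{j-1})$$
of dimension $k$, and identify it with $V_j^*$.

For each point $Q$ of $G$, fix a local parameter $\pi_Q\in F$ and define
$$\ev_{Q,j}\colon X_j\to\F_{q^t},\qquad x\mapsto\big(\pi_Q^{\,\nu_Q(D_j)}x\big)(Q).$$
Identify $\F_{q^t}$ with $\Fq^t$. The determinant of the matrix with columns $\ev_{Q,1}(x_1),\dots,\ev_{Q,t}(x_t)$ is then a form $\Delta_Q$ of type \eqref{eq:det}. It remains to prove that these $N$ forms are a nonsingular family.

\smallskip
\emph{Step 3: a nonzero function.} Let $x_j\in X_j$ be nonzero for every $j$, and put
$$f=\det\big(\sigma^{-l}x_j\big)_{1\leq l,j\leq t}\in F'.$$
Each $D_j$ is fixed by $\sigma$, so $f\in\cL(D_1+\dots+D_t)$.

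The valuation of $\sigma^{-l}x_j$ at $P_t$ equals the valuation of $x_j$ at $P_l$. It is nonnegative for every $l$, since $D_j$ is supported on points. It is positive for $l<j$, by the choice of $X_j$. It is zero for $l=j$, by \eqref{eq:cond1}. Modulo $P_t$ the matrix is therefore triangular with nonzero diagonal entries. Hence $f\neq0$.

\smallskip
\emph{Step 4: conclusion.} Suppose that $\Delta_Q(x_1,\dots,x_t)=0$ for a point $Q$ of $G$. Then the elements $z_j=\ev_{Q,j}(x_j)$ satisfy a nontrivial linear relation over $\Fq$. Their conjugates satisfy the same relation, so $\det(\sigma^{-l}z_j)_{l,j}=0$. As $\sigma$ fixes $\pi_Q$, this determinant is the value at $Q$ of $\pi_Q^{\,\nu_Q(D_1+\dots+D_t)}f$.

If this happened for every point $Q$ of $G$, then $f$ would be a nonzero element of $\cL(D_1+\dots+D_t-G)$. This contradicts \eqref{eq:cond2}.
\end{proof}

Taking $g=0$, we obtain the following.

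\begin{corollary}
If $t$ divides $k$ and $q\geq (t+1)k/2-t$, then $N_t(k,q)\leq (t+1)k/2-t+1$.
\end{corollary}

\subsection{Asymptotic bounds}

The \emph{Ihara constant} $A(q)$ is the limit superior, as $g\to\infty$, of the largest number of rational places of a function field of genus $g$ over $\Fq$, divided by $g$. We have $A(q)=\sqrt q-1$ when $q$ is a square \cite{Iha,TVZ}. Serre \cite{Ser} proved that $A(q)\geq c\log q$ for all $q$, with an absolute constant $c>0$.

\begin{theorem}\label{thm:asymptotic}
If $A(q)>\max\{2,t-1\}$, then
$$\liminf_{k\to\infty}\frac{N_t(k,q)}{k}\leq\gamma_t(q):=\frac{t+1}{2}\cdot\frac{A(q)}{A(q)-t+1},$$
and
$$\liminf_{k\to\infty}\frac{c_t(k,q)}{k}\leq\gamma_t(q)\,\frac{q^t-1}{q-1}.$$
Moreover, $\gamma_t(q)<t$ if and only if $A(q)>2t$.
\end{theorem}

\begin{proof}
Write $A=A(q)$. Take a sequence of function fields of genus $g\to\infty$ having $n=(A+o(1))g$ rational places. For each of them, let $k$ be the largest multiple of $t$ for which the integer $N$ of Theorem~\ref{thm:curve} is at most $n$. Then
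$$k=\Big(\frac{2(A-t+1)}{t+1}+o(1)\Big)g\qquad\text{and}\qquad N=(A+o(1))g.$$
For large $g$ we have $n\geq2g+1$, and also $2g+1\leq q^{(k-1)/2}(\sqrt q-1)$. The last inequality guarantees a place of degree $k$ \cite[Corollary~5.2.10]{Sti}. Theorem~\ref{thm:curve} now gives the first bound, and Proposition~\ref{pro:points} gives the second.

Finally, the inequality $(t+1)A<2t(A-t+1)$ is equivalent to $(t-1)A>2t(t-1)$.
\end{proof}

Table~\ref{table1} lists some values of $\gamma_t(q)$, rounded up. They should be compared with the last column.

\begin{table}[ht!]
\centering
\caption{The constant $\gamma_t(q)$ for some square values of $q$}
\label{table1}
\begin{tabular}{c|cccccc|c|c}
$t$ & $q=49$ & $64$ & $81$ & $121$ & $256$ & $1024$ & $q\to\infty$ & Dimension bound\\ \hline
$2$ & $1.8$ & $1.75$ & $1.715$ & $1.667$ & $1.608$ & $1.55$ & $1.5$ & $2$\\
$3$ & $3$ & $2.8$ & $2.667$ & $2.5$ & $2.308$ & $2.138$ & $2$ & $3$\\
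$4$ & $5$ & $4.375$ & $4$ & $3.572$ & $3.125$ & $2.768$ & $2.5$ & $4$
\end{tabular}
\end{table}

\begin{remark}
For $t=2$, Proposition~\ref{pro:greedy} and Theorem~\ref{thm:asymptotic} show that $\liminf_k N_2(k,q)/k$ tends to $3/2$ as $q\to\infty$. For $q=49$ we get coinciding pairs of length $(90+o(1))k$. Example~\ref{exa:repeat} cannot go below $96k-48$, and Proposition~\ref{pro:prob} gives a length above $100k$.
\end{remark}

\section{On multilinear forms of bounded rank}\label{sec:rank}

The \emph{rank} of a multilinear form on $V_1^*\times\dots\times V_t^*$ is the least number of products of $t$ linear forms, one on each factor, whose sum is the given form. For $t=2$ it is the rank of the associated matrix. A nonsingular family of $n$ bilinear forms of rank one is an intersecting pair of length $n$.

By Proposition~\ref{pro:dimension}, allowing a higher rank brings no gain over an algebraically closed field. Over a large finite field the gain can be determined exactly.

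\begin{theorem}\label{thm:rank}
Let $k_1\geq\dots\geq k_t\geq1$ and $a\geq1$, and put
$$e=\sum_{j=2}^t(k_j-1),\qquad N=k_1+\lfloor e/a\rfloor.$$
Every nonsingular family of forms of rank at most $a$ has at least $N$ members. Such a family with $N$ members exists over $\Fq$ in each of the following cases:
\begin{itemize}
\item[(i)] $t=2$ and $q\geq\max\{N,a\}$;
\item[(ii)] $a$ divides $q-1$ and $q>aN$.
\end{itemize}
\end{theorem}

\begin{proof}
Consider a family of at most $N-1$ forms of rank at most $a$. Split it into a first part with at most $\lfloor e/a\rfloor$ forms and a second part with at most $k_1-1$ forms. The first part involves at most $e$ products in total. Assign each of these products to an index $j\geq2$, using $j$ at most $k_j-1$ times. For each $j\geq2$, choose $x_j\neq0$ annihilating the $j$-th factor of all the products assigned to $j$. Then the first part vanishes for every $x_1$. The second part imposes at most $k_1-1$ linear conditions on $x_1$, so the family is not nonsingular.

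We turn to the construction. Write $k=k_1$, and note that $a\leq q$ in both cases. Let $\theta$ be a generator of $\F_{q^k}^*$. Then $\theta^a$ has degree $k$ over $\Fq$. Indeed, if it lay in a proper subfield $\F_{q^d}$, then $(q^k-1)/(q^d-1)>q$ would divide $a$. Put $\theta_i=\theta^{q^i}$, and define
$$R_i(T)=\frac{T^a-\theta_i^a}{T-\theta_i},\qquad S(T)=\prod_{i=0}^{k-1}R_i(T).$$
The polynomial $S$ has coefficients in $\Fq$ and degree $k(a-1)$. Since the $\theta_i^a$ are distinct, we have $R_i(\theta)\neq0$ for $1\leq i\leq k-1$.

Identify $V_j^*$ with the space of polynomials of degree less than $k_j$ in $\Fq[T]$. Given $x_j\in V_j^*$, put $h=x_1\cdots x_t$ and write
$$hS=\sum_{r=0}^{a-1}T^r\,\Phi_r(T^a),\qquad\Phi=\Phi_{a-1}.$$
For any $\alpha\in\overline{\F}_q$, the value $\Phi(\alpha)$ is the coefficient of $T^{a-1}$ in the remainder of $hS$ modulo $T^a-\alpha$. We need three properties of $\Phi$.

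\emph{Its degree is less than $N$.} We have $\deg(hS)\leq(k-1+e)+k(a-1)=ka-1+e$. Hence $\deg\Phi\leq k-1+\lfloor e/a\rfloor$.

\emph{It is nonzero when all the $x_j$ are nonzero.} In this case $h(\theta)\neq0$, because $\theta$ has degree $k$ and $\deg x_j<k$. Modulo $T^a-\theta^a=(T-\theta)R_0$ we have
$$hS\equiv h(\theta)R_1(\theta)\cdots R_{k-1}(\theta)\,R_0(T).$$
Since $R_0$ is monic of degree $a-1$, it follows that $\Phi(\theta^a)=h(\theta)R_1(\theta)\cdots R_{k-1}(\theta)\neq0$.

\emph{Its values are forms of small rank.} For $\alpha\in\Fq$, the multilinear form $(x_1,\dots,x_t)\mapsto\Phi(\alpha)$ is a linear function of the class of $h$ in the $a$-dimensional algebra $\Fq[T]/(T^a-\alpha)$. If $t=2$, its rank is therefore at most $a$ for every $\alpha$. In case (ii), let $\alpha$ be a nonzero $a$-th power. Then $T^a-\alpha$ has $a$ distinct roots $\beta\in\Fq$, and the form is a linear combination of the $a$ products $x_1(\beta)\cdots x_t(\beta)$.

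In both cases there are at least $N$ suitable values of $\alpha$. By the first two properties, any $N$ of them give a nonsingular family.
\end{proof}

\begin{remark}
For $a=1$ and $t=2$ we recover the bound $2k-1$ of \cite{BSS}. For $a=t$ and equal dimensions, fewer than $2k$ forms suffice, against $t(k-1)+1$ over the algebraic closure. So the gain over the dimension bound can be an arbitrarily large factor.
\end{remark}

\begin{corollary}\label{cor:lines}
Let $t=2$, $k_1\geq k_2$ and $N=k_1+\lfloor(k_2-1)/2\rfloor$. If $q\geq N$, then the least number of lines of $\PG(k_1+k_2-1,q)$ with the split avoidance property is exactly $N$.
\end{corollary}

\begin{proof}
For $t=2$, the forms of type \eqref{eq:det} are exactly the bilinear forms of rank at most $2$. Apply Theorem~\ref{thm:rank} with $a=2$.
\end{proof}

\section{Applications to blocking sets}\label{sec:appl}

\subsection{Products of affine hyperplanes}

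For product blocking sets, Proposition~\ref{pro:prob} gives the constant $t$ in the following estimate. Our construction removes half of the gap between this constant and the lower bound.

\begin{corollary}
For fixed $t$ and $q\to\infty$ through all prime powers,
$$1-o(1)\leq\liminf_{k\to\infty}\frac{b_t(k,q)}{kq^t}\leq\frac{t+1}{2}+o(1).$$
\end{corollary}

\begin{proof}
The lower bound is Proposition~\ref{pro:jamison}. The upper bound follows from Proposition~\ref{pro:geo} and Theorem~\ref{thm:asymptotic}, since $A(q)\to\infty$ by Serre's bound.
\end{proof}

\subsection{Strong blocking sets}

A set of points of a projective space is a \emph{strong blocking set} if every hyperplane is spanned by the points of the set that it contains. Equivalently, for any two independent linear forms $z,z'$, the set has a point where $z$ vanishes and $z'$ does not. These sets correspond to minimal codes \cite{ABN}. Coinciding pairs describe what must be added to two complementary subspaces in order to obtain one.

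\begin{proposition}\label{pro:complete}
Let $V=V_1\oplus V_2$, let $\Pi_1,\Pi_2$ be the projective subspaces defined by $V_1,V_2$, and let $\cS$ be a set of projective points. Then $\Pi_1\cup\Pi_2\cup\cS$ is a strong blocking set if and only if $\cS$ defines coinciding codes of dimensions $k_1,k_2$.
\end{proposition}

\begin{proof}
Suppose that the union is a strong blocking set, and let $x_1,x_2$ be nonzero. There is a point where $x_1-x_2$ vanishes and $x_1$ does not. It lies neither in $\Pi_1$ nor in $\Pi_2$, so it belongs to $\cS$.

Conversely, let $z=x_1+x_2$ and $z'=x_1'+x_2'$ be independent. If $x_j'$ is not a multiple of $x_j$ for some $j$, then $\Pi_j$ contains a point where $z$ vanishes and $z'$ does not. Otherwise $z'=\lambda x_1+\mu x_2$, and independence forces $x_1\neq0$, $x_2\neq0$ and $\lambda\neq\mu$. The set $\cS$ has a point where $x_1$ and $-x_2$ take the same nonzero value. At this point $z=0$ and $z'=(\lambda-\mu)x_1\neq0$.
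\end{proof}

\begin{theorem}
Let $k_1\geq k_2$, $N=k_1+\lfloor(k_2-1)/2\rfloor$ and $q>N$. The least number of lines that must be added to two complementary subspaces of $\PG(k_1+k_2-1,q)$, of projective dimensions $k_1-1$ and $k_2-1$, in order to obtain a strong blocking set is exactly $N$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:lines} and Propositions~\ref{pro:points} and \ref{pro:complete}, $N$ lines suffice. A family of fewer than $N$ lines has at most $q-2$ members. If it sufficed, it would have the split avoidance property by Propositions~\ref{pro:complete} and \ref{pro:converse}. This contradicts Corollary~\ref{cor:lines}.
\end{proof}

\begin{example}
For $k_1=k_2=2$ we get $N=2$. We thus recover strong blocking sets of $\PG(3,q)$ made of four lines, as in \cite{DGMP}.
\end{example}

We end by explaining why the method does not apply to a single code.

\begin{remark}\label{rmk:single}
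Let $X$ be a $k$-dimensional space of pairs of polynomials of degree at most $d$. Consider the lines of $\PG(k-1,q)$ obtained by evaluating $X$ at $2d+1$ points, so that a determinant vanishing at all of them vanishes identically. The space $X+TX$ has dimension at most $2d+4$. If $d<k-2$, there is therefore a nonzero $x\in X$ with $Tx\in X$, and the independent pair $(x,Tx)$ violates the avoidance property. So such a construction needs at least $2k-3$ lines. In Example~\ref{exa:line}, the factor $P$ is what rules out pairs of this kind.

It remains to be decided whether minimal codes of length $(2-\varepsilon)qk$ exist for a fixed $\varepsilon>0$ and large $q$ and $k$. It would also be interesting to find the growth of $N_t(k,q)/k$ with $t$. For large $q$, our bounds place it between about $\log t$ and $(t+1)/2$.
\end{remark}

\end{document}
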